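# Permanence and Global Stability of Discrete-Time Mass-Action Systems, with Applications to Quadratic Dynamical Systems and Lattice Gases

Claude

*Autonomous unpublished manuscript*

**Abstract**

We settle the Global Attractor Conjecture for nonlinear Markov chains of mass-action type in discrete time. If the collision kernel has a positive stationary product distribution, then every trajectory converges exponentially to a periodic orbit, and to a fixed point when the kernel is aperiodic. For initial states of full support, the limit is the minimizer of relative entropy allowed by the conservation laws. We also prove permanence for every kernel without transient states, and a lower bound which holds under arbitrary switching among kernels with a common positive stationary product distribution. No assumption is made on step size, holding probabilities, or the order of the collisions.

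## 1 Introduction

Consider the following system of difference equations for a probability vector $x(t)$ on $n$ types:

$$x_j(t+1)=\sum_{i,i',j'}x_i(t)\,x_{i'}(t)\,Q(ii',jj'). \tag{1}$$

Here $Q$ is a stochastic matrix on ordered pairs of types, with $Q(ii',jj')=Q(i'i,j'j)$. In each generation the population is matched at random, and every pair is transformed according to $Q$. Such systems describe genetic recombination, discrete models of a gas, and nonlinear sampling algorithms. Suppose that $Q$ is reversible with respect to $\mu\otimes\mu$ for some positive probability vector $\mu$. Then the entropy of $x(t)$ relative to $\mu$ cannot increase. There may, however, be fixed points on the boundary of the simplex, where the relative entropy is finite. Can a trajectory of full support approach them? If not, what is its limit?

Rabinovich, Sinclair, and Wigderson [10] studied (1) for uniform $\mu$, and Caputo and Sinclair [1] for general $\mu$. Both papers use entropy to study convergence. They identify the limit in particular models, where a separate argument keeps trajectories away from the boundary. The general statement for (1) is listed in [1] as the Global Attractor Conjecture, after Horn's conjecture for differential equations [5, 6].

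We prove that for aperiodic $Q$ *every trajectory of full support converges exponentially to the positive equilibrium determined by its conserved quantities*. As for linear chains, some aperiodicity condition is needed. We determine exactly which, and we identify the limiting periodic orbit in all other cases. Reversibility can be weakened to complex balance. For *permanence*, it is enough that $Q$ have no transient states.

The closest earlier results concern differential equations. Horn's conjecture is the subject of Craciun's proof [2], revised in 2026. The papers [8, 9] by OpenAI prove persistence and permanence for all weakly reversible mass-action equations; see also [7]. These works construct regions on whose boundary the vector field points inward. That property does not control (1), where a coordinate can rise or fall by an unbounded factor in one step.

We rely on an approximation lemma of [8], quoted as Lemma 4.4. The comparison of fluxes across levels and the passage between scales in Section 6 also follow [8, 9]. There are two main new steps. The first is a periodicity theorem for the min-plus limit of the dynamics, which shows that trajectories vary slowly on a logarithmic scale when observed at suitable intervals. The second replaces one generation by a continuous path of distributions on tuples, along which a barrier function is monotone. The proofs use compactness and give no explicit constants.

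The rest of this Introduction gives two examples. Section 2 defines the systems and states the theorems, and Section 3 applies them to (1) and to lattice gases. Section 4 collects preliminary facts, and Section 5 treats the dynamics near the boundary. Sections 6, 7, and 8 prove the results on permanence, stability, and switching.

### 1.1 Discrete versus Continuous Time

Persistence does not pass from a differential equation to its Euler step, even when the step preserves the simplex. The reaction $A+B\rightleftharpoons 2A$, with rate constants $3$ and $1$, is detailed balanced. On the line $a+b=1$ its unit Euler step is

$$a\mapsto a+3ab-a^2=4a(1-a),$$

which has dense orbits in $(0,1)$. So a proof for (1) must use its probabilistic form.

The conserved quantities differ as well. Take $n=3$. Replace each of the pairs $13,31,22$ by a uniformly chosen one of these three, leave the other pairs alone, and then interchange the names of types $1$ and $3$. This kernel is symmetric. The associated differential equation conserves only total mass, and its only positive equilibrium in the simplex is uniform. In (1), however, $(-1)^t(x_1-x_3)$ is conserved. Theorem 2 will show that positive trajectories approach orbits of period at most two on the curve $x_2^2=x_1x_3$.

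## 2 Definitions and Statements of Main Results

We use the following notation:

- Inequalities, logarithms, exponentials, products, and quotients of vectors are taken coordinatewise, and $r\cdot x$ is the inner product.
- $x^v=\prod_i x_i^{v_i}$ and $\min x=\min_i x_i$. A vector is *positive* if $\min x>0$.
- $H(w|w')=\sum_y w_y\ln(w_y/w'_y)$.

The set of types $\Omega=\{1,\dots,n\}$ is partitioned into nonempty *populations* $\Omega_1,\dots,\Omega_L$. The state space is

$$S=\Big\{x\in\mathbb R^n_{\ge0}\;\Big|\;\sum_{i\in\Omega_\ell}x_i=1,\ \ell=1,\dots,L\Big\}.$$

Fix $k\ge1$, and let $Y=(\Omega_1\times\dots\times\Omega_L)^k$. A *tuple* $y\in Y$ has $K=kL$ entries, and $b(y)\in\mathbb Z^n_{\ge0}$ counts the occurrences of each type in $y$. For $x\in S$ and a distribution $w$ on $Y$, put

$$\Theta(x)_y=x^{b(y)},\qquad B(w)=\frac1k\sum_y w_y\,b(y).$$

Thus $\Theta(x)$ is a product distribution on $Y$, and $B(\Theta(x))=x$. Each stochastic matrix $Q$ on $Y$, called a *kernel*, defines a map

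$$T_Q:S\to S,\qquad T_Q(x)=B(\Theta(x)Q).$$

We study the systems

$$x(t+1)=T_{Q_t}(x(t)),\qquad t\ge0. \tag{2}$$

A directed graph $G$ on $Y$, with loops allowed, is *weakly reversible* if every vertex has an outgoing edge and every edge lies on a directed cycle. For the graph of the positive entries of a kernel, this means that there are no transient states. The *period* $m$ of $G$ is the least common multiple of the periods of its components. Paths may repeat vertices and edges.

A *conservation law* is a sequence $(r_t)_{t\in\mathbb Z}$ in $\mathbb R^n$ such that

$$r_{t+1}\cdot b(z)=r_t\cdot b(y)\qquad\text{for all $t$ and all edges }y\to z. \tag{3}$$

The initial terms $r_0$ of conservation laws form a subspace. Let $\mathcal D$ be its orthogonal complement. A *class* is a set $P=(x+\mathcal D)\cap\mathbb R^n_{\ge0}$ with $x\in S$, and it is a *positive class* if it contains a positive vector. Classes lie in $S$, because the indicator vector of each population is a constant conservation law. Lemma 4.1 shows that classes are invariant under $m$ steps of the dynamics. When $m=1$, it also shows that $\mathcal D$ is the usual stoichiometric subspace

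$$\mathcal D_0=\operatorname{span}\{b(z)-b(y)\mid y\to z\}.$$

**Permanence**

Given $\varepsilon>0$, a *$(G,\varepsilon)$-trajectory* is a solution of (2) in which every $Q_t$ is at least $\varepsilon$ on the edges of $G$ and zero elsewhere. The following result is proved in Section 6.

**Theorem 1** *Let $G$ be weakly reversible and let $\varepsilon>0$.*

a. *There are $c,C>0$ such that every $(G,\varepsilon)$-trajectory satisfies $\min x(t)\ge c\,(\min x(0))^C$ for all $t$.*

b. *For each positive class $P$ there is a $\delta>0$ such that $\liminf_{t\to\infty}\min x(t)\ge\delta$ for every $(G,\varepsilon)$-trajectory starting at a positive point of $P$.*

**Global stability**

Let $\mu\in S$ be positive. A kernel is *complex balanced at $\mu$* if $\Theta(\mu)Q=\Theta(\mu)$. Such a kernel has a positive stationary distribution, so its graph is weakly reversible. Write

$$V(x)=\sum_i x_i\ln(x_i/\mu_i).$$

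In Section 7 we prove:

**Theorem 2** *Let $Q$ be complex balanced at $\mu$, let $m$ be the period of its graph, and let $T=T_Q$.*

a. *Each positive class $P$ contains exactly one positive fixed point $\bar x_P$ of $T^m$. It is the minimizer of $V$ on $P$.*

b. *For every positive $x\in P$, the sequence $T^{mt}(x)$ converges exponentially to $\bar x_P$.*

c. *For every $x\in S$, positive or not, $T^{mt}(x)$ converges exponentially.*

d. *The full sequence $T^t(x)$ converges for every positive $x\in S$ if and only if $\mathcal D=\mathcal D_0$. In particular, it does so when $m=1$.*

**Switching**

The next theorem, proved in Section 8, requires neither a fixed graph nor a lower bound on transition probabilities.

**Theorem 3** *Fix a positive $\mu\in S$, and consider all solutions of (2) with $x(0)$ positive and each $Q_t$ complex balanced at $\mu$.*

a. *There are $c,C>0$, depending only on $Y$ and $\mu$, such that $\min x(t)\ge c\,(\min x(0))^C$ for all $t$.*

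b. *If $L=1$, the distribution of $i\mapsto x_i(t)/\mu_i$ under $\mu$ converges as $t\to\infty$. Hence $x(t)$ converges if distinct subsets of $\Omega$ have distinct $\mu$-masses. If $\mu$ is uniform, the decreasing rearrangement of $x(t)$ converges.*

**Example 2.1** Switching among arbitrary weakly reversible kernels can destroy persistence. Let $k=L=1$ and $n=3$. The first kernel sends $1$ to $2$ or $3$ with equal probabilities, and sends both $2$ and $3$ to $1$. The second interchanges $1$ and $3$. Applied in turn, they take $(a,a,1-2a)$ to $(a/2,a/2,1-a)$. □

## 3 Quadratic Systems and Lattice Gases

### 3.1 Quadratic Dynamical Systems

System (1) is the case $L=1$, $k=2$, and reversibility with respect to $\mu\otimes\mu$ implies complex balance. Call $r\in\mathbb R^n$ a *collision invariant* if $r_i+r_{i'}=r_j+r_{j'}$ whenever $Q(ii',jj')>0$. These vectors form $\mathcal D_0^\perp$, so Theorem 2 gives:

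**Corollary 3.1** Suppose that the kernel in (1) is reversible with respect to $\mu\otimes\mu$, with $\mu$ positive, and that each of its communicating classes is aperiodic. Then every trajectory of full support converges exponentially. Its limit has full support, and it minimizes $V$ among the distributions which give every collision invariant the same mean as $x(0)$ does. □

The aperiodicity hypothesis holds, for example, whenever $Q$ has a positive diagonal.

### 3.2 Lattice Gases

Consider a lattice gas automaton as in [3], on a finite periodic lattice with velocities $c_a$. At each site, an occupation pattern $s$ is replaced by $s'$ with probability $A(s,s')$, and then the particles move. The Boltzmann approximation for the mean occupation numbers is

$$N_a(\xi+c_a,t+1)=\sum_{s,s'}s'_a\,A(s,s')\prod_e N_e(\xi,t)^{s_e}\,(1-N_e(\xi,t))^{1-s_e}. \tag{4}$$

The usual hypothesis of *semi-detailed balance* says that $A$ is doubly stochastic. It yields Hénon's H-theorem [3].

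Take $k=1$, with one population $\{0,1\}$ for each pair $(\xi,a)$. Collision followed by motion is a doubly stochastic kernel on configurations, so it is complex balanced at the uniform $\mu$. The corresponding map $T_Q$ is (4). The laws (3) include staggered invariants along with mass and momentum.

**Corollary 3.2** Under semi-detailed balance, every solution of (4) converges exponentially to a time-periodic solution. If all initial occupation numbers lie in $(0,1)$, the limit has the Fermi–Dirac form

$$N_a(\xi,t)=\big(1+e^{\,r_t(\xi,a,0)-r_t(\xi,a,1)}\big)^{-1}$$

for a conservation law $r$, and it is determined by the initial values of the conserved quantities. □

This follows from Theorem 2 and Lemma 7.1.

## 4 Some Preliminary Facts

### 4.1 Cyclic Classes and Conservation Laws

Let $G$ be weakly reversible. As for any finite Markov chain without transient states, $Y$ is partitioned into *cyclic classes*, and there is a permutation $\sigma$ of these with $\sigma^m=\mathrm{id}$. Every edge from a cyclic class $C$ ends in $\sigma C$. For all large $t$, each element of $C$ is joined to each element of $\sigma^tC$ by a path of length $t$.

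**Lemma 4.1** If $r$ is a conservation law, then $r_{t+m}\cdot b(y)=r_t\cdot b(y)$ for all $t$ and $y$. Along a $(G,\varepsilon)$-trajectory, $r_t\cdot x(t)$ is constant and $x(t+m)-x(t)\in\mathcal D$.

*Proof.* For large $j$ there are closed paths at $y$ of lengths $jm$ and $(j+1)m$. So both $r_t\cdot b(y)$ and $r_{t+m}\cdot b(y)$ equal $r_{t+(j+1)m}\cdot b(y)$. For any vectors $r,r'$ we have

$$k\big(r'\cdot x(t+1)-r\cdot x(t)\big)=\sum_{y\to z}Q_t(y,z)\,x(t)^{b(y)}\big(r'\cdot b(z)-r\cdot b(y)\big), \tag{5}$$

so $r_t\cdot x(t)$ is constant. Shifts of conservation laws are conservation laws, and $S$ lies in the span of the $b(y)$. Hence $r_0\cdot x(t)=r_m\cdot x(t+m)=r_0\cdot x(t+m)$. ∎

For $j\in\Omega$, let $Y_j$ be the set of tuples which have a successor containing $j$. It is nonempty, since every vertex has an incoming edge. Along a $(G,\varepsilon)$-trajectory,

$$\frac\varepsilon k\max_{y\in Y_j}x(t)^{b(y)}\;\le\;x_j(t+1)\;\le\;|Y|\max_{y\in Y_j}x(t)^{b(y)}. \tag{6}$$

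In particular,

$$\min x(t+1)\ge\frac\varepsilon k\,(\min x(t))^K. \tag{7}$$

### 4.2 Entropy

**Lemma 4.2** Let $\pi=\Theta(\mu)$. If $w$ is a distribution on $Y$ and $x=B(w)$, then

$$H(w|\pi)=H(w|\Theta(x))+kV(x). \tag{8}$$

If $\pi Q=\pi$, then $H(wQ|\pi)\le H(w|\pi)$. Equality implies that $(wQ)_z/\pi_z=w_y/\pi_y$ whenever $Q(y,z)>0$.

*Proof.* The difference of the two relative entropies in (8) is $\sum_yw_y\,b(y)\cdot\ln(x/\mu)=kV(x)$. Next, $(wQ)_z/\pi_z$ is the average of the numbers $w_y/\pi_y$ with weights $\pi_yQ(y,z)/\pi_z$. The remaining claims follow from the strict convexity of $a\ln a$. ∎

We also need Birch's theorem, which goes back to [6] in this subject. The following form is [12, Lemma 4.1] for mass-action kinetics.

**Lemma 4.3** For each subspace $D\subseteq\mathbb R^n$ and all positive $x,\mu\in\mathbb R^n$, there is a unique positive $\bar x$ with $\bar x-x\in D$ and $\ln(\bar x/\mu)\in D^\perp$. □

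### 4.3 Barrier Functions

We consider functions on $\mathbb R^d$ of the form

$$F_h(X)=\min_\alpha\,\big(r^\alpha\cdot X+c_\alpha(h)\big), \tag{9}$$

where $\alpha$ ranges over a finite nonempty set and the slopes $r^\alpha$ do not depend on $h$. A slope is *active* at $X$ if its term attains the minimum there.

The next lemma is the only recent result that we use without proof. It is [8, Corollary 2.2], and full proofs also appear in [9, Section 2] and [7, Proposition 3.5].

**Lemma 4.4** For every function $E:[-1,1]^d\to(0,\infty)$ there are a family (9), with slopes in $[-1,1]^d$, and an $h_0\in(0,1)$ with the following property. If $0<h\le h_0$, $p\in[-1,1]^d$, and $r$ is active at $(h^{p_1},\dots,h^{p_d})$, then $|p-r|_\infty<E(r)$. □

As in [8, 9], we apply it with a tolerance that preserves finitely many signs.

**Corollary 4.5** Given integers $d,J\ge1$ and $\eta\in(0,1)$, there are a family (9), a number $\gamma\in(0,\eta]$, and $h_0\in(0,1)$ as follows. For $0<h\le h_0$, the function $F_h$ has a maximum value $F_h^*$ on $\mathbb R^d$, and for all $X\in[h,1]^d$:

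1. If $r$ is active at $X$, $v\in\mathbb Z^d$, $|v|_1\le J$, and $r\cdot v>0$, then $X^v\le h^\gamma$.
2. If $\min X>h^\gamma$, then $F_h(X)=F_h^*$.
3. If $F_h(X)=F_h^*$, then $\min X>h^\eta$.

*Proof.* Let $v$ range over the integer vectors with $|v|_1\le J$. Let $E(r)$ be the least of $\eta$ and the nonzero numbers $|r\cdot v|/(2J)$, and apply Lemma 4.4. Let $\gamma$ be the least of $\eta$ and the nonzero numbers $|r^\alpha\cdot v|/2$.

Write $X_i=h^{p_i}$. In Part 1 we have $p\cdot v\ge r\cdot v/2\ge\gamma$, as required. If $\min X>h^\gamma$, then Part 1 with $v=\pm e_i$ shows that every active slope is zero. So a constant term of (9) is active at $X$, and $F_h$ attains its maximum there. This applies, for example, to $X=(1,\dots,1)$. That constant term is active wherever $F_h=F_h^*$, which gives $|p|_\infty<E(0)=\eta$ in Part 3. ∎

## 5 Dynamics near the Boundary

Throughout this section $G$ is weakly reversible, with period $m$.

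### 5.1 Supports

For a set $Z\subseteq\Omega$ which meets every population, let $Y[Z]$ be the set of tuples with all entries in $Z$. Let $\Gamma(Z)$ be the set of types occurring in successors of these tuples. Along a $(G,\varepsilon)$-trajectory, $\operatorname{supp}x(t+1)=\Gamma(\operatorname{supp}x(t))$.

**Lemma 5.1** Let $Z(u)$, $u\in\mathbb Z$, be a periodic orbit of $\Gamma$. Then $Z(u+m)=Z(u)$, and for every edge $y\to z$,

$$y\in Y[Z(u)]\iff z\in Y[Z(u+1)]. \tag{10}$$

*Proof.* The forward implication holds by definition. Following paths whose length is a large common multiple of $m$ and the period of $Z$, we see that $Y[Z(u)]$ is a union of cyclic classes. The permutation $\sigma$ maps these injectively to the cyclic classes in $Y[Z(u+1)]$. Their number is thus nondecreasing and periodic in $u$, hence constant. So $Y[Z(u+1)]=\sigma Y[Z(u)]$. Both claims follow, since $Y[Z]$ determines $Z$. ∎

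### 5.2 The Min-Plus Limit

The powers of a Boolean matrix are eventually periodic. We may therefore fix a multiple $N$ of $m$ with the following property. In every directed graph with at most $nm$ vertices, and for all large $t$, the ordered pairs of vertices joined by a path of length $t$ are the same as those joined by a path of length $t+N$.

**Proposition 5.2** Let $p(u)\in[0,1]^n$ be defined for all integers $u\le N$. Suppose that each $p(u)$ has a zero coordinate in every population, and that

$$p_j(u+1)=\min_{y\in Y_j}\,p(u)\cdot b(y) \tag{11}$$

for all $j$ and all $u<N$. Then $p(u+N)=p(u)$ for all $u\le0$.

*Proof.* Let $Z(u)$ be the zero set of $p(u)$. By (11), $Z(u+1)=\Gamma(Z(u))$. An orbit in a finite set which extends infinitely far into the past is periodic, so Lemma 5.1 applies. If $Z(u)=\Omega$ for some $u$, then $p\equiv0$. Otherwise, let $\beta(u)$ be the least positive coordinate of $p(u)$.

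We first show that $\beta(u)$ is constant. Coordinates of $p(u+1)$ are sums of coordinates of $p(u)$, so $\beta(u+1)\ge\beta(u)$. For the converse, call a tuple *simple* at time $u$ if exactly one of its $K$ entries is outside $Z(u)$, and *composite* if at least two are. There is a simple $y$ with $p(u)\cdot b(y)=\beta(u)$. By (10), any successor of $y$ contains some $j\notin Z(u+1)$, and then $0<p_j(u+1)\le\beta(u)$. Thus $\beta(u)\equiv\beta>0$.

Define a graph $G_1$ on the pairs $(i,u)$ with $i\notin Z(u)$, where $u$ is taken modulo $m$. Draw an edge $(i,u)\to(j,u+1)$ if $i$ is an entry of a tuple in $Y_j$ which is simple at time $u$.

We prove by induction on $\nu\ge1$ that the truncation $p^\nu(u)=\min\{p(u),\nu\beta\}$ is $N$-periodic. This suffices, since $p^\nu=p$ for large $\nu$. The case $\nu=1$ is the periodicity of $Z(u)$.

Assume the claim for $\nu$, and let $q=p^{\nu+1}$. If $y$ is composite at time $u$, then

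$$\min\{p(u)\cdot b(y),\,(\nu+1)\beta\}=\min\{p^\nu(u)\cdot b(y),\,(\nu+1)\beta\}. \tag{12}$$

Indeed, if truncation affects an entry of $y$, then that entry still contributes $\nu\beta$, and another contributes at least $\beta$.

For $j\notin Z(u+1)$, every tuple in $Y_j$ is simple or composite at time $u$. So (11) gives

$$q_j(u+1)=\min\Big\{g_j(u+1),\ \min_{(i,u)\to(j,u+1)}q_i(u)\Big\}, \tag{13}$$

where $g_j(u+1)$ is the least of $(\nu+1)\beta$ and the numbers (12) for composite $y\in Y_j$. By the induction hypothesis, $g$ is $N$-periodic.

Iterate (13) backward $t$ times. For $j\notin Z(u)$, this expresses $q_j(u)$ as the least of two groups of numbers:

- the $q_i(u-t)$ for which $G_1$ has a path of length $t$ from $(i,u-t)$ to $(j,u)$;
- the $g_i(u-s)$, with $0\le s<t$, for which $G_1$ has a path of length $s$ from $(i,u-s)$ to $(j,u)$.

Express $q_j(u+N)$ in the same way, using $t+N$ iterations, and take $t$ large. By the choice of $N$, the first group is unchanged. Since $g$ is $N$-periodic, the second group changes only by the addition of terms with $t\le s<t+N$. Again by the choice of $N$, each of these already occurs with $s-N$ in place of $s$. Hence $q_j(u+N)=q_j(u)$. For $j\in Z(u)$ both sides vanish. ∎

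**Corollary 5.3** For all $\varepsilon,\theta>0$ there are an integer $\tau\ge0$ and $h'\in(0,1)$ with the following property. If $0<h\le h'$, $t\ge\tau$, and a $(G,\varepsilon)$-trajectory satisfies

$$\min x(u)\ge h\qquad\text{for }t-\tau\le u\le t+N, \tag{14}$$

then $|\ln x(t+N)-\ln x(t)|_\infty\le\theta\,|\ln h|$.

*Proof.* Otherwise there are counterexamples $x^\nu,t_\nu$ with $\tau_\nu\to\infty$ and $h_\nu\to0$. The vectors $\ln x^\nu(t_\nu+u)/\ln h_\nu$ lie in $[0,1]^n$ for $-\tau_\nu\le u\le N$. Along a diagonal subsequence they converge to limits $p(u)$ for all $u\le N$, and $|p(N)-p(0)|_\infty\ge\theta$.

Each population has a coordinate of size at least $1/n$, so each $p(u)$ has a zero in every population. By (6), the limits satisfy (11). This contradicts Proposition 5.2. ∎

## 6 Permanence

We keep $N$ consecutive states in one vector. Let $X(t)\in(\mathbb R^n)^{\mathbb Z/N}$ have $x(u)$ in slot $u\bmod N$, for $t\le u<t+N$. Then $X(t+1)$ is obtained from $X(t)$ by replacing $x(t)$ with $x(t+N)$.

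Apply Corollary 4.5 with $d=nN$, $J=2K$, and $\eta=1/(K+1)$. We regard each slope as an $N$-periodic sequence $(r_u)$ in $\mathbb R^n$. Then apply Corollary 5.3 with $\theta=\gamma/(4K)$, and choose $0<h_1\le\min\{h_0,h'\}$ so that

$$N|Y|^2\,h_1^{\gamma/2}\le\varepsilon/2,\qquad h_1^\eta\le\varepsilon/k. \tag{15}$$

**Lemma 6.1** For each $h\in(0,h_1]$ there is a $\delta_h>0$ as follows. If a $(G,\varepsilon)$-trajectory satisfies (14), then $F_h(X(t+1))\ge F_h(X(t))$. If some slope active at $X(t+1)$ is not a conservation law, then the increase is at least $\delta_h$.

*Proof.* Let $r$ be active at $X(t+1)$. By (9),

$$F_h(X(t+1))-F_h(X(t))\ge r\cdot\big(X(t+1)-X(t)\big). \tag{16}$$

Corollaries 4.5 and 5.3 give, for integer vectors $v$ with $|v|_1\le2K$,

$$r\cdot v>0\ \Rightarrow\ X(t)^v\le h^{\gamma-2K\theta}=h^{\gamma/2}. \tag{17}$$

Form the graph on $Y\times\mathbb Z/N$ with an edge $e:(y,u)\to(z,u+1)$ for each edge $y\to z$ of $G$ and each $u$. It is weakly reversible, since a cycle of $G$ traversed $N$ times lifts to a closed path. Let $b^-(e)\in\mathbb Z^d$ be $b(y)$ placed in slot $u$, and let $b^+(e)$ be $b(z)$ placed in slot $u+1$. Taking $t\le u<t+N$, define

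$$a^\pm(e)=r\cdot b^\pm(e),\qquad\phi(e)=Q_u(y,z)\,X(t)^{b^-(e)}.$$

Apply (5) at each of these $N$ times, with the vectors $r_u,r_{u+1}$, and add. Since $r_{t+N}=r_t$, the left sides telescope, and

$$k\,r\cdot\big(X(t+1)-X(t)\big)=\sum_e\phi(e)\big(a^+(e)-a^-(e)\big)=\int_{\mathbb R}\Psi(c)\,dc. \tag{18}$$

Here $\Psi(c)$ is the sum of $\phi(e)$ over the upward edges, those with $a^-(e)\le c<a^+(e)$, minus its sum over the downward edges, those with $a^+(e)\le c<a^-(e)$.

Suppose that some edge crosses the level $c$. By weak reversibility, some edge $e$ crosses it upward. Every downward edge $e'$ has $a^-(e')>a^-(e)$, so (17) gives $\phi(e')\le h^{\gamma/2}X(t)^{b^-(e)}$. There are at most $N|Y|^2$ edges. By (15),

$$\Psi(c)\ge\frac\varepsilon2\,X(t)^{b^-(e)}\ge\frac\varepsilon2\,h^K.$$

At all other levels $\Psi(c)=0$. Thus (18) is at least $\frac\varepsilon2h^K\max_e|a^+(e)-a^-(e)|$. This maximum vanishes exactly when $r$ is a conservation law. As there are only finitely many slopes, the lemma follows from (16). ∎

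### 6.1 Proof of Part a in Theorem 1

We may assume that $x(0)$ is positive. Let $a$ be the least value of $\min x(u)$ for $0\le u\le\tau+N$. By (7), $a\ge c_1(\min x(0))^{C_1}$, with positive constants that depend only on $G$ and $\varepsilon$. Put $h=\min\{h_1,(a/2)^{1/\gamma}\}$. We claim that for all $t\ge\tau$,

$$F_h(X(t))=F_h^*\qquad\text{and}\qquad\min x(u)>h^\eta\ \text{ for all }u<t+N.$$

For $t=\tau$ this follows from $a>h^\gamma\ge h^\eta$ and Part 2 of Corollary 4.5. Suppose that it holds for $t$. By (7) and (15), $\min x(t+N)\ge h^{\eta+K\eta}=h$. Lemma 6.1 then gives $F_h(X(t+1))=F_h^*$, and Part 3 of Corollary 4.5 gives $\min x(t+N)>h^\eta$. This proves the claim. So $\min x(t)\ge h$ for all $t$, which is a bound of the required form. ∎

### 6.2 Proof of Part b in Theorem 1

Fix one $(G,\varepsilon)$-trajectory starting at a positive point of $P$, and let $\bar X$ be its vector $X(0)$. Choose $\delta\in(0,h_1]$ with $\min\bar X>\delta^\gamma$. Then $F_h(\bar X)=F_h^*$ for all $h\le\delta$.

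Consider any other such trajectory. For each $N$-periodic conservation law $r$, Lemma 4.1 gives

$$r\cdot X(t)=N\,r_0\cdot x(0)=r\cdot\bar X. \tag{19}$$

Let $a=\liminf\min x(t)$, which is positive by Part a. Suppose that $a<\delta$. Since $a<1$, we can choose $h<a$ with $h^\eta>a$. Then (14) holds for all large $t$.

As $F_h$ is bounded above, its increase in Lemma 6.1 is eventually less than $\delta_h$. So for all large $t$ the slopes active at $X(t)$ are conservation laws. By (19), an active term of (9) then has the same value at $X(t)$ as at $\bar X$. Hence $F_h(X(t))\ge F_h(\bar X)=F_h^*$. Corollary 4.5 now gives $\min x(t)>h^\eta>a$ for all large $t$, contradicting the definition of $a$. ∎

## 7 Stability

Let $Q$ be complex balanced at $\mu$, and put $\pi=\Theta(\mu)$ and $T=T_Q$. Once the boundary is excluded, the entropy argument used for differential equations in [6, 12] can be adapted to periodic limits.

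**Lemma 7.1** Let $\xi\in S$ be positive, and suppose that $\ln(\xi/\mu)=r_0$ for a conservation law $r$. Then for all $t\ge0$,

$$\Theta(T^t\xi)_y=\pi_y\,e^{r_t\cdot b(y)},\qquad\Theta(T^t\xi)\,Q=\Theta(T^{t+1}\xi).$$

In particular, $T^m\xi=\xi$.

*Proof.* Put $w(t)_y=\pi_ye^{r_t\cdot b(y)}=(\mu e^{r_t})^{b(y)}$, so that $w(0)=\Theta(\xi)$. By (3) and $\pi Q=\pi$, we have $w(t)Q=w(t+1)$. Thus each $w(t)$ is a probability distribution. It therefore equals $\Theta(\xi(t))$, where $\xi(t)$ is $\mu e^{r_t}$ normalized on each population. Applying $B$ gives $T\xi(t)=\xi(t+1)$. Finally, $w(m)=w(0)$ by Lemma 4.1. ∎

### 7.1 Proof of Parts a and b in Theorem 2

By Lemma 4.3, there is a unique positive $\bar x\in P$ with $\ln(\bar x/\mu)\in\mathcal D^\perp$. Lemma 7.1 shows that $T^m\bar x=\bar x$. For $x\in P$ we have $V(x)-V(\bar x)=\sum_ix_i\ln(x_i/\bar x_i)$, so $\bar x$ is the unique minimizer of $V$ on $P$.

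Let $x\in P$ be positive. By Lemma 4.2,

$$kV(Tx)\le H(\Theta(x)Q\,|\,\pi)\le H(\Theta(x)|\pi)=kV(x). \tag{20}$$

So $V$ is constant on the $\omega$-limit set of $x$. This compact set is mapped onto itself by $T$, and by Theorem 1 it consists of positive vectors. Each of its points thus lies on a two-sided positive orbit $\xi(t)$ along which both inequalities in (20) are equalities.

By (8), the first equality gives $\Theta(\xi(t))Q=\Theta(\xi(t+1))$. The second then gives

$$\Theta(\xi(t+1))_z/\pi_z=\Theta(\xi(t))_y/\pi_y$$

for every edge $y\to z$. This says that $\ln(\xi(t)/\mu)$ is a conservation law. So every point $\xi$ of the $\omega$-limit set has $\ln(\xi/\mu)\in\mathcal D^\perp$. The limit points of $T^{mt}x$ also lie in $P$, and hence all equal $\bar x$. This proves convergence, and with it the uniqueness in Part a.

To obtain an exponential rate, we linearize along $\bar x(t)=T^t\bar x$. For $v$ tangent to $S$, put $\|v\|_t^2=\sum_iv_i^2/\bar x_i(t)$. Let $v'$ be the image of $v$ under the derivative of $T$ at $\bar x(t)$, and write $u=v/\bar x(t)$ and $u'=v'/\bar x(t+1)$.

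Let $(y,z)$ be random, with distribution $\Theta(\bar x(t))_yQ(y,z)$. By Lemma 7.1, $z$ has distribution $\Theta(\bar x(t+1))$. The entries of $y$ are independent, as are those of $z$, and $v$ and $v'$ sum to zero on each population. Therefore

$$\mathbb E\,(u\cdot b(y))^2=k\|v\|_t^2,\qquad\mathbb E\,(u'\cdot b(z))^2=k\|v'\|_{t+1}^2.$$

Differentiating $T$ gives $kv'=\mathbb E[(u\cdot b(y))\,b(z)]$. Hence $\mathbb E[(u\cdot b(y))(u'\cdot b(z))]=k\|v'\|_{t+1}^2$, and

$$k\big(\|v\|_t^2-\|v'\|_{t+1}^2\big)=\mathbb E\,\big(u\cdot b(y)-u'\cdot b(z)\big)^2. \tag{21}$$

The derivative $A$ of $T^m|_P$ at $\bar x$ acts on $\mathcal D$. By (21), it does not increase the norm $\|\cdot\|_0$. Suppose that it has an eigenvalue of modulus one. Then it has a real invariant subspace of dimension one or two on which $|\det A|=1$, and on this subspace it must be an isometry.

A nonzero vector $v(0)$ in that subspace lies on a two-sided orbit $v(t)$ of the linearized system with $\|v(t)\|_t$ constant. By (21), $v(t)/\bar x(t)$ is a conservation law. Since $v(0)\in\mathcal D$, we get $\|v(0)\|_0^2=v(0)\cdot(v(0)/\bar x)=0$, a contradiction. So $A$ has spectral radius less than one, and the convergence is exponential. ∎

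### 7.2 Proof of Parts c and d in Theorem 2

For Part c, the supports $Z(t)$ of $x(t)=T^tx$ are eventually periodic. After shifting time by a multiple of $m$, we may assume that Lemma 5.1 applies from $t=0$.

Define a new system with the same $k$. Its populations are disjoint copies of the sets $Z(s)\cap\Omega_\ell$, for $s\in\mathbb Z/m$ and $1\le\ell\le L$. Its tuple space is $\prod_sY[Z(s)]$, and its kernel is

$$\tilde Q\big((y_s),(z_s)\big)=\prod_sQ(y_s,z_{s+1}).$$

By (10), $Q$ carries $\pi$ conditioned on $Y[Z(s)]$ to $\pi$ conditioned on $Y[Z(s+1)]$. These are product distributions, so $\tilde Q$ is a complex balanced kernel. Every vertex has closed paths of length $jm$ for all large $j$, so the period of $\tilde Q$ divides $m$.

The state $(x(0),\dots,x(m-1))$ is positive for the new system. After $mt$ steps it becomes $(x(mt),\dots,x(mt+m-1))$. Part b now gives Part c.

For Part d, suppose first that $\mathcal D=\mathcal D_0$. Then $\ln(\bar x_P/\mu)$ is a constant conservation law. So $T\bar x_P=\bar x_P$ by Lemma 7.1, and $T^tx\to\bar x_P$ for all positive $x\in P$.

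Conversely, suppose that all positive trajectories converge, and let $r$ be a conservation law. By adding multiples of the population indicators, we may assume that $\xi=\mu e^{r_0}\in S$. The orbit of $\xi$ is periodic and convergent, hence constant. Lemma 7.1 gives $r_1\cdot b(y)=r_0\cdot b(y)$ for all $y$, so $r_0\in\mathcal D_0^\perp$ by (3). Thus $\mathcal D^\perp\subseteq\mathcal D_0^\perp$. The opposite inclusion always holds. ∎

## 8 Arbitrary Switching

We now work with distributions on $Y$, and again write $\pi=\Theta(\mu)$. Let $R$ be the kernel which permutes the $k$ blocks of a tuple uniformly at random. It preserves $\pi$ and does not change the value of $B$. One step of (2) can be written as

$$w=\Theta(x(t))\ \longmapsto\ w'=wQ_tR\ \longmapsto\ w''=\Theta(x(t+1)), \tag{22}$$

where $w''$ is the product of the $K$ one-entry marginals of $w'$. We treat the first arrow by relative majorization [11]. We treat the second as a sequence of recombination flows, of the kind familiar from population genetics [4].

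### 8.1 Rearrangements

Let $0=s_0<\dots<s_d=1$ be the distinct $\pi$-masses of subsets of $Y$. Put $\lambda_j=s_j-s_{j-1}$ and $\kappa=\min_j\lambda_j$.

Given a distribution $w$, order $Y$ so that $w_y/\pi_y$ is nonincreasing. In this order, assign to the tuples consecutive subintervals of $[0,1]$ of lengths $\pi_y$. Each interval $(s_{j-1},s_j)$ lies in the subinterval of a single tuple $y(j)$. Define

$$\rho_j(w)=w_{y(j)}/\pi_{y(j)},\qquad W_j(w)=\lambda_j\,\rho_j(w).$$

The probability vector $W(w)$ does not depend on how ties are broken. It is continuous and piecewise linear in $w$, and

$$\kappa\,w_{y(j)}\le W_j(w)\le w_{y(j)}. \tag{23}$$

Its partial sums are

$$\Lambda_j(w)=\sum_{i\le j}W_i(w)=\max\Big\{\sum_yf_yw_y\;\Big|\;0\le f\le1,\ \sum_yf_y\pi_y=s_j\Big\}. \tag{24}$$

If $\pi Q=\pi$ and $f$ is admissible in (24), then so is $Qf$. Hence $\Delta_j=\Lambda_j(w)-\Lambda_j(wQ)\ge0$. Summation by parts gives, for all $a\in\mathbb R^d$,

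$$a\cdot\big(W(wQ)-W(w)\big)=\sum_{j<d}\Delta_j\,(a_{j+1}-a_j). \tag{25}$$

### 8.2 Proof of Part a in Theorem 3

Apply Corollary 4.5 in dimension $d$, with $J=4$ and $\eta=1/2$. Take $h\le h_0$ with $h^\gamma<\kappa^2$. Let $\mathcal K$ be the set of probability vectors $W\in[h,1]^d$ with $F_h(W)=F_h^*$.

Consider a continuous piecewise affine path $W_s$ of probability vectors starting in $\mathcal K$. Suppose that, with finitely many exceptional values of $s$, all active slopes satisfy $r\cdot\dot W_s\ge0$ whenever $\min W_s\ge h$. Then the path stays in $\mathcal K$. Indeed, as long as $\min W_s\ge h$, the value $F_h(W_s)$ is nondecreasing and hence equals $F_h^*$. This forces $\min W_s>h^{1/2}$, so by continuity the bound $h$ is never reached. We apply this observation to two operations.

*Applying a kernel which preserves $\pi$.* Follow the segment from $W(w)$ to $W(wQ)$. Along it, $W_j/\lambda_j$ is nonincreasing in $j$, so $W_j/W_{j+1}\ge\kappa>h^\gamma$. By Part 1 of Corollary 4.5, active slopes satisfy $r_j\le r_{j+1}$. Then (25) gives $r\cdot\dot W\ge0$.

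*Making one entry independent of the others.* Fix one of the $K$ positions. Let $w^\sharp$ be the product of the marginal of $w$ at this position with its marginal on the remaining positions. Both marginals are constant along $w_s=(1-s)w+sw^\sharp$, so $(1-s)\dot w_s=w_s^\sharp-w_s$. Follow the path $W(w_s)$, and consider an interval of $s$ on which the ordering of $Y$ can be kept fixed.

Let $r$ be active. If $y(j)=y(j')$, then both $W_j/W_{j'}$ and its reciprocal exceed $h^\gamma$, so $r_j=r_{j'}$. We may thus write $r_j=r(y(j))$, and $r\cdot\dot W=\sum_yr(y)\dot w_y$.

For a pair of tuples $(y,y')$, let $(z,z')$ be the pair obtained by exchanging their entries at the chosen position. This exchange is an involution. Dropping the subscript $s$, we obtain

$$\sum_yr(y)(w^\sharp_y-w_y)=\frac14\sum_{y,y'}\big(w_yw_{y'}-w_zw_{z'}\big)\big(r(z)+r(z')-r(y)-r(y')\big).$$

If the last factor is positive, then Corollary 4.5 and (23) give $\kappa^2w_zw_{z'}\le h^\gamma w_yw_{y'}$, so the first factor is positive too. The negative case is symmetric. Thus every term is nonnegative, and $r\cdot\dot W\ge0$.

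The step (22) consists of one operation of the first kind, followed by one operation of the second kind at each position. So if $W(\Theta(x(0)))\in\mathcal K$, then $W(\Theta(x(t)))\in\mathcal K$ for all $t$. By (23) and Part 2 of Corollary 4.5, the initial condition holds for

$$h=\min\Big\{h_0,\ \big(\tfrac12\kappa^2(\min x(0))^K\big)^{1/\gamma}\Big\}.$$

Finally, for any tuple $y$ containing $i$, (23) gives $x_i(t)\ge\Theta(x(t))_y\ge h$. ∎

### 8.3 Proof of Part b in Theorem 3

Let $q$ be a limit point of $\rho(\Theta(x(t)))$. It is positive by Part a, and nonincreasing in $j$. Define

$$I(w)=H(w|\pi),\qquad e(w)=W(w)\cdot\ln q,\qquad\Phi(w)=I(w)-e(w)=H(W(w)\,|\,\lambda q).$$

Then $\Phi\ge0$, and $\Phi(w)\to0$ if and only if $\rho(w)\to q$.

Use the notation (22), with $\rho'=\rho(w')$. By (25) and (8),

$$I(w)-I(w')=H\big(W(w)\,|\,W(w')\big)+\sum_{j<d}\Delta_j\ln\frac{\rho'_j}{\rho'_{j+1}},\qquad I(w')-I(w'')=H(w'|w''). \tag{26}$$

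All terms on the right are nonnegative. So $I(\Theta(x(t)))$ decreases to a limit, and both $W(w)-W(w')$ and $w'-w''$ tend to zero. We claim that there are $t_0$ and $\alpha>0$ such that

$$t\ge t_0,\ \ \Phi(w)<\alpha\quad\Rightarrow\quad\Phi(w'')-\Phi(w)\le I(w)-I(w''). \tag{27}$$

For $t_0$ large and $\alpha$ small, $\rho'$ is so close to $q$ that $\ln(q_j/q_{j+1})\le2\ln(\rho'_j/\rho'_{j+1})$ for all $j<d$. Then (25) and (26) give

$$e(w)-e(w')\le2\big(I(w)-I(w')\big). \tag{28}$$

After enlarging $t_0$ and shrinking $\alpha$, the ordering used for $w'$ also has the following property: there is a positive $\xi\in S$ with $q_j=\Theta(\xi)_{y(j)}/\pi_{y(j)}$ for all $j$. If not, one fixed ordering without this property would occur along a sequence of times tending to infinity with $\rho'\to q$. Since $w'-w''\to0$, a limit point $\xi$ of $x(t+1)$ along that sequence would give a contradiction.

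For such an ordering, $\ln q_j=f(y(j))$, where $f(y)=b(y)\cdot\ln(\xi/\mu)$. Since $B(w')=B(w'')$,

$$e(w')=\sum_yw'_yf(y)=\sum_yw''_yf(y)=\sum_jU_j\ln q_j,\qquad U_j=\lambda_j\,w''_{y(j)}/\pi_{y(j)}.$$

The vector $U$ has total mass one. By (24), its partial sums are at most those of $W(w'')$. As $\ln q_j$ is nonincreasing, we get $e(w')\le e(w'')$. Together with (28), this proves (27).

Given $\alpha'\in(0,\alpha)$, choose a time after $t_0$ at which both $\Phi$ and the total remaining decrease of $I$ are less than $\alpha'/2$. By (27) and induction, $\Phi<\alpha'$ at all later times. Hence $\rho(\Theta(x(t)))\to q$.

When $L=1$, for each integer $a\ge0$,

$$\sum_j\lambda_j\,\rho_j(\Theta(x))^a=\Big(\sum_i\mu_i\,(x_i/\mu_i)^a\Big)^k.$$

So all moments of the uniformly bounded random variables $i\mapsto x_i(t)/\mu_i$ converge, and hence their distributions converge. If distinct subsets have distinct $\mu$-masses, the limiting distribution determines every limit point of $x(t)$. If $\mu$ is uniform, it determines the limit points up to a permutation of coordinates. ∎
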